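\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Change of index for enriched diagrams and algebras]{Change of index for enriched diagrams and operadic algebras without cofibrancy hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{conv}{Convention}

\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\Flow}{\mathbf{Flow}}
\newcommand{\uc}{\underline{c}}
\newcommand{\onto}{\twoheadrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
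\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\begin{abstract}
We determine which maps of topologically enriched small categories, and more generally of colored topological operads, induce a Quillen equivalence for the Quillen, the mixed and the Cole-Str{\o}m model structures of $\Delta$-generated spaces. No cofibrancy, well-pointedness or separation hypothesis is made. The Cole-Str{\o}m model structure detects the equivariant homotopy types of the Kolmogorov quotients of the spaces of operations. For categories and for $T_0$ operads, an equivalence in this one case implies an equivalence with arbitrary topological coefficients. We give an application to Moore flows in directed homotopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Presentation}
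Reparametrization makes a space of directed paths into an enriched diagram over a category whose spaces of maps are contractible. This led Gaucher to the main theorem of \cite{Gau19}: if $\cP$ is a nonempty locally contractible enriched small category, then the colimit functor $[\cP,\Top]_0\to\Top$ is a left Quillen equivalence from the projective model structure to the Quillen model structure. In \cite[Section~8]{Gau19}, he asks whether the functor from $\cP$ to the terminal category can be replaced by any essentially surjective enriched functor which is locally a weak homotopy equivalence.

In that theorem the hypothesis is about homotopy equivalences, whereas the conclusion is only about weak homotopy equivalences. Besides the Quillen model structure $\Top_q$ and the mixed one $\Top_m$, there is the Cole-Str{\o}m model structure $\Top_h$, whose weak equivalences are the homotopy equivalences. Induction over generating cofibrations is not available for it. We give necessary and sufficient conditions in all three cases. We do so for arbitrary maps of colored symmetric operads, an enriched small category being an operad with only unary operations.

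A map of operads $f:\cP\to\cQ$ is called \textit{Morita surjective} if every color of $\cQ$ is a retract up to homotopy of a color in the image of $f$. Let $\Sigma_{\uc}\subset\Sigma_n$ be the stabilizer of a tuple of colors $\uc=(c_1,\dots,c_n)$. Let $\kappa E$ be the Kolmogorov quotient of a space $E$, so that $\kappa E=E$ when $E$ is $T_0$.

\begin{thmN} (Theorem~\ref{main})
Let $f:\cP\to\cQ$ be any map of colored topological operads. Consider the Quillen adjunction $f_!\dashv f^*$ between the categories of algebras in $\Top_r$.
\begin{enumerate}
\item For $r\in\{q,m\}$, it is a Quillen equivalence if and only if $f$ is Morita surjective and all maps $\cP(\uc;c)/H\to\cQ(f\uc;fc)/H$, with $H\subset\Sigma_{\uc}$ a Young subgroup, are weak homotopy equivalences.
\item For $r=h$, it is a Quillen equivalence if and only if $f$ is Morita surjective and all maps $\kappa\cP(\uc;c)\to\kappa\cQ(f\uc;fc)$ are $\Sigma_{\uc}$-equivariant homotopy equivalences.
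\end{enumerate}
\end{thmN}

In particular, local contractibility is exactly the condition for the colimit functor to be a Quillen equivalence over $\Top_h$. The sufficiency in (2) comes from a statement in which the coefficients are arbitrary.

\begin{thmN} (Theorem~\ref{invariance} and Corollary~\ref{any-model})
Suppose that $f$ is Morita surjective and that all maps $\cP(\uc;c)\to\cQ(f\uc;fc)$ are $\Sigma_{\uc}$-equivariant homotopy equivalences. Let $\K$ be any topological model category, equipped with a closed symmetric monoidal enriched structure unless $\cP$ and $\cQ$ are categories. Then $f^*$ is an equivalence between the homotopy theories of algebras in $\K$. It is a Quillen equivalence for all model structures with pointwise weak equivalences for which it is a left or a right Quillen functor.
\end{thmN}

Here $\K$ need not be cofibrantly generated, accessible or proper, and the injective model structures are covered along with the projective ones. The two theorems together show that, for categories and for $T_0$ operads, $\Top_h$ is a universal test (Corollary~\ref{universal}). For the colimit functor, we also obtain a necessary and sufficient condition for each model category of coefficients separately (Theorem~\ref{colim}).

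\subsection*{Motivation and earlier work}
Operads are needed as soon as paths are composed as well as reparametrized. The theorem of \cite{Gau19} was designed for comparing Moore flows with flows, and this comparison is carried out in \cite{Moore1} for the q-model structures. We extend it to the h-model structures in Theorem~\ref{flows}.

Part (1) of the main theorem is close to known results. For simplicial categories, the criterion involving retracts is due to Dwyer and Kan \cite{DK}. For categories enriched over compactly generated weak Hausdorff spaces, Gepner and Henriques \cite[Lemma~A.6]{GH} and K\"orschgen \cite{Kor} prove that Dwyer-Kan equivalences induce Quillen equivalences over the Quillen model structure. This already answers Gaucher's question for those spaces. For operads, we refer to Berger and Moerdijk \cite{BM}, to Caviglia and Guti\'errez \cite{CG} for the role of retracts, and to Pavlov and Scholbach \cite[Theorem~7.5]{PS} and Mandell \cite{Man} for criteria in terms of flatness or of free algebras. Mandell also notes the relevance of equivariant homotopy equivalences as a sufficient condition. The results on general coefficients in \cite[Proposition~22.5]{Shu}, \cite[Proposition~2.4]{GM} and \cite[Section~A.3.3]{Lur} require goodness or cofibrancy conditions on the objects of maps.

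To our knowledge, the new results are part (2) of the main theorem, the detection theorem on which its necessity rests (Theorem~\ref{detect}), the absence of any hypothesis of cofibrancy or of cofibrant generation in the second theorem, and the application to the h-model structure of Moore flows.

The proofs borrow from several sources. Changing operads by means of a simplicial resolution with an extra degeneracy is May's idea \cite{May}; see also Boardman and Vogt \cite{BV} for homotopy invariance with respect to genuine homotopy equivalences. May's bar construction needs well-pointedness. We replace it by a resolution built step by step in the manner of Andr\'e \cite{And}, and we study the latter with Segal's fat realization \cite{Seg}. The posets of Section~\ref{detection} are inspired by Stong's rigidity of minimal finite spaces \cite{Sto}.

\subsection*{Outline of the paper}
Section~\ref{reminder} fixes the setting. Section~\ref{colimit} treats the colimit functor by a direct argument. Section~\ref{realization} contains what we need about realizations of split simplicial objects. Section~\ref{resolution} constructs the resolution and proves the invariance theorem. Section~\ref{detection} shows how to recover an equivariant homotopy equivalence from non-equivariant ones. The main theorem is obtained in Section~\ref{mainthm}, and Section~\ref{conclusion} gives examples separating its conditions. The appendix deals with Moore flows.

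\section{Notations, conventions and prerequisites}
\label{reminder}

We work in the category $\Top$ of $\Delta$-generated spaces, with no separation axiom. It is locally presentable and cartesian closed, with internal hom $\TOP(-,-)$, and its colimits are those of general topological spaces (see \cite[Section~4]{Gau19}). Enriched means enriched over $\Top$.

\begin{itemize}
\item A \textit{coefficient category} is an enriched category $\K$ which is cocomplete in the enriched sense. Its spaces of maps are written $\Map(X,Y)$, and the tensor of $X$ with a space $A$ is written $A\odot X$. Homotopies are maps $[0,1]\odot X\to Y$.
\item It is \textit{monoidal} if it has an enriched symmetric monoidal structure $\otimes$ preserving colimits and tensors in each variable.
\item A class $\W$ of maps of $\K$ is \textit{homotopical} if it is the class of maps inverted by some functor which identifies homotopic maps. The homotopy equivalences form such a class. So do the weak equivalences of a \textit{topological model category}, i.e.\ of a model category enriched over $\Top_q$, because $[0,1]\odot X$ is then a cylinder for every cofibrant $X$.
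\item An \textit{operad} $\cP$ is a symmetric operad in $\Top$ with a set of colors $C$. Its spaces of operations are $\cP(\uc;c)$ for $\uc\in C^n$, $c\in C$ and $n\geq0$.
\item $\Alg_{\cP}(\K)$ is the category of $\cP$-algebras in $\K$, $U:\Alg_{\cP}(\K)\to\K^C$ is the forgetful functor and $F$ is its left adjoint. Pointwise means at each color.
\item A \textit{Young subgroup} of $\Sigma_n$ is the group of permutations preserving each block of a partition of $\{1,\dots,n\}$.
\item $E\odot_G X$ and $E\times_G X$ denote quotients by the diagonal action of a group $G$.
\end{itemize}

\begin{conv}
When algebras in $\K$ are considered, $\K$ is assumed to be monoidal, except if all operations are unary. In the latter case $\otimes$ is never used, $\cP$ is an enriched small category and $\Alg_{\cP}(\K)$ is the category $[\cP,\K]_0$ of enriched functors.
\end{conv}

A map of operads $f:\cP\to\cQ$, which may change the colors, induces a restriction functor $f^*$ with a left adjoint $f_!$. Let $T=UF$ and $T'=Uf^*f_!F$. For $Y\in\K^C$, the algebra $f_!FY$ is free on the family $d\mapsto\coprod_{fc=d}Y(c)$. Hence the unit of $f_!\dashv f^*$ at $FY$ is the map $\theta_Y:TY\to T'Y$ which, at the color $c$, is the sum over $n\geq0$ and $[\uc]\in C^n/\Sigma_n$ of the maps
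\begin{equation}\label{theta}
\cP(\uc;c)\odot_{\Sigma_{\uc}}\bigotimes_{i=1}^nY(c_i)\longrightarrow
\cQ(f\uc;fc)\odot_{\Sigma_{\uc}}\bigotimes_{i=1}^nY(c_i).
\end{equation}
For any algebra $X$ there is a reflexive coequalizer, calculated pointwise,
\begin{equation}\label{coeq}
f_!FTUX\rightrightarrows f_!FUX\longrightarrow f_!X.
\end{equation}

\begin{defn}
The map $f$ is {\rm Morita surjective} if for every color $d$ of $\cQ$ there are a color $c$ of $\cP$ and operations $u\in\cQ(d;fc)$ and $v\in\cQ(fc;d)$ such that $vu$ is in the path component of $\id_d$. It is a {\rm local equivariant homotopy equivalence} if each map $\cP(\uc;c)\to\cQ(f\uc;fc)$ is a $\Sigma_{\uc}$-equivariant homotopy equivalence.
\end{defn}

The following results are used without proof.
\begin{enumerate}
\item[(F1)] For $r\in\{q,m,h\}$, the category $\Alg_{\cP}(\Top)$ has a model structure, denoted by $\Alg_{\cP}(\Top_r)$, whose weak equivalences and fibrations are the pointwise ones of $\Top_r$. All its objects are fibrant. Indeed, $\Top_r$ is accessible with all objects fibrant \cite[Section~4]{QHM}. By the theorem of Garner, Hess, K\k{e}dziorek, Riehl and Shipley, such a model structure lifts along a right adjoint out of a locally presentable category having functorial path objects \cite[Theorem~2.1]{QHM}. Here $\Alg_{\cP}(\Top)$ is locally presentable since $T$ preserves filtered colimits, and the path objects are $\TOP([0,1],X)$. All spaces are cofibrant in $\Top_h$.
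\item[(F2)] Consider a Quillen adjunction whose right adjoint preserves all weak equivalences. If it is a Quillen equivalence, then the unit is a weak equivalence at cofibrant objects. The converse holds if the right adjoint also reflects weak equivalences. A Quillen adjunction is a Quillen equivalence if and only if one of its total derived functors is an equivalence of categories. See \cite[Section~1.3.3]{Hov}.
\item[(F3)] For a simplicial set $S$, the map $\|S\|\to|S|$ from the fat realization to the usual one is a homotopy equivalence \cite[Lemma~1.7]{ERW}. The fat realization of a degreewise weak homotopy equivalence of simplicial spaces is a weak homotopy equivalence, no separation axiom being required \cite[Theorem~2.2]{ERW}.
\end{enumerate}

\section{The colimit functor with arbitrary coefficients}
\label{colimit}

In the next theorem, no compatibility between the enrichment and the model structure is assumed.

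\begin{thm}\label{colim}
Let $\cP$ be a nonempty enriched small category. Let $\K$ be a coefficient category with a model structure such that the projective model structure on $[\cP,\K]_0$ exists. Then $\varinjlim:[\cP,\K]_0\to\K$ is a left Quillen equivalence if and only if the projection $\cP(\ell,\ell')\odot X\to X$ is a weak equivalence for all $\ell,\ell'$ and all cofibrant $X$.
\end{thm}

\begin{proof}
Let $\Delta_{\cP}$ be the constant diagram functor and let $\mathbb{F}_\ell X=\cP(\ell,-)\odot X$. There are Quillen adjunctions $\varinjlim\dashv\Delta_{\cP}$ and $\mathbb{F}_\ell\dashv\ev_\ell$. Since $\ev_\ell\Delta_{\cP}=\id$, we have $\varinjlim\mathbb{F}_\ell\cong\id$. The projections in the statement are the components of the unit $\mathbb{F}_\ell X\to\Delta_{\cP}X$. The condition is therefore necessary by (F2).

Assume the condition. If some $\cP(\ell,\ell')$ is empty, then every map of $\K$ is a weak equivalence and there is nothing to prove. Otherwise, let $Y$ be a diagram and let $e:X\to Y(\ell)$ be a cofibrant replacement. It induces $a:\cP(\ell,\ell)\odot X\to Y(\ell)$. Each $u\in\cP(\ell,\ell)$ defines a section $i_u$ of the projection, which is a weak equivalence, and $ai_u=Y(u)e$. The case $u=\id$ shows that $a$ is a weak equivalence. So $Y(u)$ is a weak equivalence for every endomorphism $u$. For $u:\ell\to\ell'$, choose $v:\ell'\to\ell$. Then $Y(u)$ is a weak equivalence because $Y(uv)$ and $Y(vu)$ are.

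It follows that $\ev_\ell$ preserves and reflects weak equivalences. The unit of $\mathbb{F}_\ell\dashv\ev_\ell$ is $i_{\id}$. By (F2), $\mathbb{F}_\ell$ is a left Quillen equivalence. So is $\varinjlim$, because $\varinjlim\mathbb{F}_\ell\cong\id$.
\end{proof}

\section{Realization of split simplicial objects}
\label{realization}

Let $\K$ be a coefficient category. The realization $|X_\bullet|$ of a simplicial object is the coend of $\Delta^n\odot X_n$. The fat realization $\|X_\bullet\|$ is the same coend taken over the injective monotone maps only.

\begin{defn}
A simplicial object $X_\bullet$ is {\rm split} if there are maps $N_k\to X_k$ which induce, through the degeneracies, isomorphisms $\coprod_{[n]\onto[k]}N_k\cong X_n$ for all $n$. The same definition applies to presheaves on the category of monotone surjections.
\end{defn}

Every simplicial set is split, by the Eilenberg-Zilber lemma.

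\begin{prop}\label{fat}
\begin{enumerate}
\item A degreewise homotopy equivalence $X_\bullet\to X'_\bullet$ induces a homotopy equivalence $\|X_\bullet\|\to\|X'_\bullet\|$.
\item If $X_\bullet$ is split, then $\|X_\bullet\|\to|X_\bullet|$ is a homotopy equivalence.
\item Let $d_0:X_0\to X_{-1}$ be an augmentation. Suppose given maps $h:X_n\to X_{n+1}$ for $n\geq-1$ with $d_0h=\id$ and $d_{i+1}h=hd_i$ for $0\leq i\leq n$. Then the induced map $\epsilon:\|X_\bullet\|\to X_{-1}$ is a homotopy equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
We start with a gluing principle. Consider two objects, each built from the initial object by a sequence of pushouts along maps of the form $A_n\odot N_n\to B_n\odot N_n$, where $(B_n,A_n)$ is a CW-pair. Consider a map between the two presentations which is a homotopy equivalence on each $A_n\odot N_n$ and on each $B_n\odot N_n$. We claim that the induced map $g$ is a homotopy equivalence. For any $Z$, the functor $\Map(-,Z)$ takes the pushouts to pullbacks along the Serre fibrations
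\[\TOP(B_n,\Map(N_n,Z))\longrightarrow\TOP(A_n,\Map(N_n,Z)),\]
and it takes the sequential colimits to limits of towers of Serre fibrations. Both kinds of limits preserve weak homotopy equivalences, all spaces being fibrant. So $\pi_0\Map(g,Z)$ is bijective for all $Z$. The Yoneda lemma in $\pi_0\K$ proves the claim.

For (1), apply this principle to the skeletal filtration, whose steps are pushouts along $\partial\Delta^n\odot X_n\to\Delta^n\odot X_n$.

For (2), the $n$-skeleton of the split simplicial object $X_\bullet$ is the pushout of its $(n-1)$-skeleton along $\partial\Delta[n]\cdot N_n\to\Delta[n]\cdot N_n$, the dot denoting the degreewise copower. Both realizations preserve colimits, and $\|S\cdot N\|=\|S\|\odot N$ and $|S\cdot N|=|S|\odot N$ for a simplicial set $S$. The principle applies by (F3).

For (3), we use the formula of \cite[Lemma~1.12]{ERW}. The maps $h$ and the maps $[0,1]\times\Delta^n\to\Delta^{n+1}$ given by $(s,t)\mapsto(s,(1-s)t)$ are compatible with the faces since $d_{i+1}h=hd_i$. They define a homotopy from the identity of $\|X_\bullet\|$ to $h\epsilon$. Finally $\epsilon h=\id$.
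\end{proof}

\begin{prop}\label{split}
If $Y_\bullet$ is a split presheaf on the category of monotone surjections with values in $\K^C$, then so are $TY_\bullet$ and $T'Y_\bullet$.
\end{prop}

\begin{proof}
Write $Y_n=\coprod_{[n]\onto[k]}N_k$ and fix $\uc\in C^p$. The object $\bigotimes_iY_n(c_i)$ is the sum of the objects $\bigotimes_iN_{k_i}(c_i)$ over all tuples of surjections $(s_i:[n]\onto[k_i])_{1\leq i\leq p}$. Such a tuple factors uniquely as $(s'_it)_i$, with $t:[n]\onto[m]$ and with $(s'_i)_i$ jointly injective: the map $t$ identifies two elements exactly when all the $s_i$ do. (For $p=0$, this gives $m=0$.) Thus $\bigotimes_iY_\bullet(c_i)$ is split by the summands indexed by the jointly injective tuples. Permuting a tuple does not change $t$, so this splitting is $\Sigma_{\uc}$-equivariant. It remains to apply the colimit-preserving functors $E\odot_{\Sigma_{\uc}}-$ occurring in \eqref{theta} and to take sums.
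\end{proof}

\begin{prop}\label{commute}
The functors $T$ and $T'$ commute with $|-|$, compatibly with $\theta$. The pointwise realization of a simplicial $\cP$-algebra $X_\bullet$ is a $\cP$-algebra, and the unit $|X_\bullet|\to f^*f_!|X_\bullet|$ is isomorphic to the realization of the units $X_n\to f^*f_!X_n$.
\end{prop}

\begin{proof}
Realization preserves colimits and tensors, and it takes a constant simplicial object to its value. When $\K$ is monoidal, the diagonals of the simplices induce an associative, unital and symmetric natural map $|A_\bullet\otimes B_\bullet|\to|A_\bullet|\otimes|B_\bullet|$. Both sides preserve colimits in each variable, and every simplicial object is a colimit of objects $\Delta[n]\cdot N$. Since $|\Delta[m]\times\Delta[n]|\cong\Delta^m\times\Delta^n$, this map is an isomorphism. Consequently realization takes algebras to algebras, and it commutes with the free algebra functors and with $f^*$. It commutes with $f_!$ by \eqref{coeq}.
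\end{proof}

\section{A split resolution and the invariance theorem}
\label{resolution}

Two settings are treated at the same time. Each consists of a comonad $(\Gamma,\gamma,\delta)$ on $\K^C$ and of a notion of \textit{equivalence}.
\begin{itemize}
\item[(H)] $\K$ is any coefficient category, $\Gamma$ is the identity, and the equivalences are the pointwise homotopy equivalences.
\item[(Q)] $\K=\Top$, $\Gamma$ is $|\Sing(-)|$ applied pointwise, and the equivalences are the pointwise weak homotopy equivalences.
\end{itemize}
In both, the counit $\gamma$ is an equivalence. Moreover the fat realization preserves degreewise equivalences, by Proposition~\ref{fat}(1) and by (F3) respectively. We consider the following condition on $f:\cP\to\cQ$:
\begin{equation}\tag{$*$}\label{star}
\text{$\theta_Y$ is an equivalence whenever $Y$ is a sum of objects in the image of $\Gamma$.}
\end{equation}

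\begin{thm}\label{res}
There are an endofunctor $R$ of $\Alg_{\cP}(\K)$ and a natural equivalence $\epsilon:RX\to X$ with the following property. If $f$ satisfies \eqref{star}, then the unit $\eta:RX\to f^*f_!RX$ is an equivalence for all $X$.
\end{thm}

\begin{proof}
Let $X_{-1}=X$. We construct by induction a simplicial algebra $X_\bullet$ with an augmentation $d_0:X_0\to X_{-1}$, such that
\[N_n=\Gamma UX_{n-1},\qquad Y_n=\coprod_{[n]\onto[k]}N_k,\qquad X_n=FY_n.\]
The degeneracies are induced by those of $Y_\bullet$, which reindex the summands. If $j_n:N_n\to UX_n$ is the inclusion of the generators indexed by the identity of $[n]$, the faces are required to satisfy
\begin{equation}\label{faces}
d_0j_n=\gamma,\qquad d_{i+1}j_n=j_{n-1}\Gamma(d_i)\quad(0\leq i<n).
\end{equation}

The $0$-skeleton is the constant simplicial algebra $FN_0$, and \eqref{faces} defines $d_0:X_0\to X$. Let $n\geq1$ and suppose that the $(n-1)$-skeleton is constructed. Let $a_0,\dots,a_n:N_n\to UX_{n-1}$ be the right-hand sides of \eqref{faces}. For $0<k\leq n$ and $0<i<k$, we have
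\begin{align*}
d_0a_k&=\gamma\,\Gamma(d_{k-1})=d_{k-1}\gamma=d_{k-1}a_0,\\
d_ia_k&=j_{n-2}\Gamma(d_{i-1}d_{k-1})=j_{n-2}\Gamma(d_{k-2}d_{i-1})=d_{k-1}a_i.
\end{align*}
Hence the $a_i$ define a map of simplicial algebras from $\partial\Delta[n]\cdot FN_n$ to the $(n-1)$-skeleton. The $n$-skeleton is defined as the pushout along $\partial\Delta[n]\cdot FN_n\to\Delta[n]\cdot FN_n$. In degree $m$, this adds one free summand $FN_n$ for each surjection $[m]\onto[n]$, as required. The first identity for $n=1$ says that $d_0:X_0\to X$ is an augmentation. The construction is functorial in $X$.

Let $RX=|X_\bullet|$ and let $\epsilon$ be induced by the augmentation. Restricted to the degeneracies, the simplicial objects $UX_\bullet$ and $Uf^*f_!X_\bullet$ are $TY_\bullet$ and $T'Y_\bullet$. They are split by Proposition~\ref{split}.

Let $h=\Gamma(j_{n+1})\delta:\Gamma UX_n\to\Gamma UX_{n+1}$ for $n\geq-1$. By \eqref{faces},
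\[\Gamma(d_0)h=\Gamma(\gamma)\delta=\id,\qquad
\Gamma(d_{i+1})h=\Gamma(j_n)\,\Gamma\Gamma(d_i)\,\delta=h\,\Gamma(d_i).\]
By Proposition~\ref{fat}(3), $\|\Gamma UX_\bullet\|\to\Gamma UX$ is an equivalence. Using $\gamma$, we deduce that $\|UX_\bullet\|\to UX$ is an equivalence. So is $\epsilon$, by Proposition~\ref{fat}(2).

The map $UX_\bullet\to Uf^*f_!X_\bullet$ is $\theta_{Y_n}$ in degree $n$. If \eqref{star} holds, its fat realization is an equivalence. Its realization is then an equivalence by Proposition~\ref{fat}(2), and it is $U\eta$ by Proposition~\ref{commute}.
\end{proof}

\begin{thm}\label{invariance}
Let $f$ be Morita surjective and satisfy \eqref{star}. Let $\W$ be any homotopical class in the setting {\rm(H)}, and the class of weak homotopy equivalences in the setting {\rm(Q)}. Call $\W$-maps the maps of algebras which are pointwise in $\W$.
\begin{enumerate}
\item The functor $f^*$ is an equivalence of homotopy theories in the following sense. Both $f^*$ and $f_!R$ preserve $\W$-maps, and their two composites are connected to the identity functors by zig-zags of natural $\W$-maps.
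\item Suppose that $\Alg_{\cP}(\K)$ and $\Alg_{\cQ}(\K)$ have model structures whose weak equivalences are the $\W$-maps, and that $f^*$ is a left or a right Quillen functor. Then $f^*$ is a Quillen equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly $f^*$ preserves $\W$-maps. It also reflects them. Indeed, let $\Psi$ be a functor which defines $\W$ and identifies homotopic maps. Let $g$ be a map of $\cQ$-algebras and $d$ a color of $\cQ$. The operations $u$ and $v$ given by Morita surjectivity exhibit $\Psi(g_d)$ as a retract of $\Psi(g_{fc})$, and a retract of an isomorphism is an isomorphism.

By Theorem~\ref{res}, there are natural $\W$-maps $X\leftarrow RX\to f^*f_!RX$. Hence $f^*f_!R$ preserves $\W$-maps, and so does $f_!R$. For a $\cQ$-algebra $B$, let $\beta:f_!Rf^*B\to B$ be adjoint to $\epsilon:Rf^*B\to f^*B$. Since $f^*(\beta)\eta=\epsilon$, the map $f^*(\beta)$ is a $\W$-map, and so is $\beta$. This proves (1).

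In (2), the functor $f^*$ preserves all weak equivalences. Its total derived functor is therefore the induced functor between the localizations, which is an equivalence by (1). We conclude by (F2).
\end{proof}

\begin{cor}\label{any-model}
Let $f$ be a Morita surjective local equivariant homotopy equivalence. Then the conclusions of Theorem~\ref{invariance} hold for every coefficient category and every homotopical class, in particular for the weak equivalences of a topological model category.
\end{cor}

\begin{proof}
A functor of the form $E\mapsto E\odot_GX$ takes equivariant homotopies to homotopies. So the maps \eqref{theta} and their sums are homotopy equivalences, and \eqref{star} holds in the setting (H).
\end{proof}

\section{Detecting equivariant homotopy equivalences}
\label{detection}

In this section, $n\geq1$ and $G$ is a subgroup of $\Sigma_n$. It acts on $n$-th powers by permuting the coordinates.

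For two points of a space, we write $a\leq b$ if every open set containing $a$ contains $b$. Continuous maps preserve this preorder, and it is an order exactly when the space is $T_0$. The Kolmogorov quotient $\kappa E$ identifies $a$ and $b$ when $a\leq b\leq a$. A preordered set is viewed as a space whose open sets are the upper sets. This space is $\Delta$-generated: it is a quotient of a sum of Sierpi\'nski spaces, each of which is a quotient of $[0,1]$. Finite products correspond to the product preorder.

\begin{nota}\label{poset}
Let $N=|G|+1$. Let $\Pi$ be the poset of points and lines of a finite projective plane of order at least $N$, each point being smaller than the lines through it. Let $\Lambda$ be a totally ordered set. Let $W=\Lambda\times\{1,\dots,n\}$, with $(\alpha,i)<(\beta,j)$ if and only if $\alpha<\beta$. We call $\alpha$ the {\rm level} of $(\alpha,i)$.

For each $w\in W$ and each $1\leq j\leq N$, adjoin to $W$ two new copies of $\Pi$. Declare $w$ to be smaller than one chosen line $w^j$ of the first copy, and greater than one chosen point of the second copy. Let $Z_\Lambda$ be the resulting set, with the order generated by these relations. The {\rm block} of $w$ is the finite set made of $w$ and of its $2N$ copies of $\Pi$.
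\end{nota}

Write $Z=Z_\Lambda$. The lines are maximal in $Z$ and the points are minimal. The orders induced on $W$ and on each copy of $\Pi$ are the original ones.

\begin{prop}\label{meet}
For each $z\in Z$, there are maximal elements $z^1,\dots,z^N\geq z$ in the block containing $z$ such that, for $i\neq j$, every common lower bound $u$ of $z^i$ and $z^j$ satisfies $u\leq z$. The dual statement holds as well.
\end{prop}

\begin{proof}
If $z$ is a line, take $z^j=z$. If $z=w\in W$, take the chosen lines $w^j$. An element $u\leq w^j$ either belongs to the copy of $\Pi$ containing $w^j$ or satisfies $u\leq w$, and these copies are disjoint. If $z$ is a point, take $N$ distinct lines through $z$ in its copy of $\Pi$. Of any two of them, at least one is not a chosen line. So a common lower bound belongs to the same copy, and it is the intersection point $z$. The construction is symmetric under reversing the order and exchanging points and lines, which gives the dual statement.
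\end{proof}

Let $\pi:Z^n\to B=Z^n/G$ be the quotient map. The open sets of $B$ are the upper sets for the relation defined by $[x]\leq[y]$ if and only if $\sigma x\leq y$ for some $\sigma\in G$. If $x$ and $\sigma x$ are comparable, then they are equal, because $\sigma$ has finite order. So this relation is an order.

\begin{prop}\label{rigid}
Every homotopy $H:[0,1]\times Z^n\to B$ with $H_0=\pi$ is constant.
\end{prop}

\begin{proof}
Let $S$ be a finite union of blocks. Let $\rho:S^n\to B$ be a monotone map with $\rho\geq\pi$. We claim that $\rho=\pi$ on $S^n$. Let $x\in S^n$ and $\rho(x)=[y]$. Put $x^j=(x_1^j,\dots,x_n^j)\in S^n$. The class $[x^j]$ is maximal in $B$, so $[y]\leq\rho(x^j)=[x^j]$. Choose $\sigma_j\in G$ with $\sigma_jy\leq x^j$. Since $N>|G|$, we have $\sigma_i=\sigma_j$ for some $i\neq j$. Proposition~\ref{meet} gives $\sigma_iy\leq x$. Thus $\rho(x)\leq\pi(x)$, which proves the claim. Dually, $\rho\leq\pi$ implies $\rho=\pi$.

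Let $J$ be the set of $t$ such that $H_t=\pi$ on $S^n$. As $S^n$ is finite, the set $V_t$ of those $s$ such that $H_s\geq H_t$ on $S^n$ is an open neighborhood of $t$. If $t\in J$, then $V_t\subset J$ by the claim. If $V_t$ meets $J$, then $t\in J$ by its dual. So $J$ is open and closed, and $J=[0,1]$. The sets $S^n$ cover $Z^n$, whence the result.
\end{proof}

\begin{prop}\label{kolmogorov}
For all $G$-spaces $E$ and $X$, the map $p:E\times_GX\to\kappa E\times_GX$ is a homotopy equivalence.
\end{prop}

\begin{proof}
The map $p$ is a quotient map because $\Top$ is cartesian closed. Two points of the same fiber can be written $[e,x]$ and $[e',x]$ with $e\leq e'\leq e$, so they belong to the same open sets. Thus every open set of the source is the preimage of an open set of the target. In other words, a set map into $E\times_GX$ is continuous as soon as its composite with $p$ is. Hence any set-theoretic section $s$ of $p$ is continuous, and so is the homotopy equal to the identity for $t<1$ and to $sp$ for $t=1$.
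\end{proof}

\begin{thm}\label{detect}
For an equivariant map of $G$-spaces $g:E\to E'$, the following assertions are equivalent:
\begin{enumerate}
\item $\kappa g$ is a $G$-equivariant homotopy equivalence.
\item $g\times_GX$ is a homotopy equivalence for every $G$-space $X$.
\item $g\times_GZ^n$ is a homotopy equivalence for every space $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{kolmogorov}, we can replace $g$ by $\kappa g$ and assume that $E$ and $E'$ are $T_0$. Then $(1)\Rightarrow(2)\Rightarrow(3)$ is clear. Assume (3). Choose a totally ordered set $\Lambda$ of cardinality greater than that of the set
\[\mathcal{D}=\Top(E',E)\times\Top([0,1]\times E,E)\times\Top([0,1]\times E',E').\]
Let $Z=Z_\Lambda$ and write $\bar g:\bar E\to\bar E'$ for $g\times_GZ^n$. Let $p:\bar E\to B$ and $p':\bar E'\to B$ be the projections. Choose a homotopy inverse $k$ of $\bar g$, a homotopy $H$ from $\id$ to $k\bar g$, and a homotopy $H'$ from $\id$ to $\bar gk$.

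\textit{Step 1: these maps are maps over $B$.} For $e\in E$, the map $(t,x)\mapsto pH_t[e,x]$ is a homotopy starting at $\pi$. By Proposition~\ref{rigid}, $pH_t=p$. In the same way, $p'H'_t=p'$. Therefore $pk=p'\bar gk=p'$.

\textit{Step 2: restriction to a fiber.} Let $x\in Z^n$ be an injective tuple, i.e.\ one with distinct coordinates. The continuous map $e\mapsto[e,x]$ is a bijection from $E$ to $p^{-1}[x]$. For $V$ open in $E$, the set
\[O(V,x)=\{[e,y]\mid e\in V,\ y\geq x\}\]
is open in $\bar E$, because a quotient by a group action is an open map. Since $\sigma x\geq x$ forces $\sigma=1$, we have $[e,x]\in O(V,x)$ if and only if $e\in V$. Hence $e\mapsto[e,x]$ is an embedding, and similarly for $E'$.

Let $u$ be any continuous map over $B$ whose source and target belong to $\{\bar E,\bar E'\}$. The formula $u[e,x]=[u_x(e),x]$ defines a continuous map $u_x$. This construction respects identities, composition and homotopies over $B$, and $\bar g_x=g$. So the triple $(k_x,H_x,H'_x)\in\mathcal{D}$ consists of a homotopy inverse of $g$ and of the two corresponding homotopies. Since $[e,x]=[\sigma e,\sigma x]$, we also have
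\begin{equation}\label{conj}
u_{\sigma x}=\sigma u_x\sigma^{-1}\qquad(\sigma\in G).
\end{equation}

\textit{Step 3: comparison of two fibers.} Let $\alpha<\beta$. Let $x$ and $y$ be injective tuples of elements of $W$ of levels $\alpha$ or $\beta$. Suppose that $y$ is obtained from $x$ by replacing one coordinate of level $\alpha$ by an element of level $\beta$. We claim that $u_x(e)\leq u_y(e)$ for all $e$.

First, $\sigma y\geq x$ implies $\sigma=1$. Indeed, wherever $x$ and $\sigma y$ differ, the coordinate of $x$ has level $\alpha$ and that of $\sigma y$ has level $\beta$. By counting levels, this happens at exactly one place. Comparing the sets of coordinates then gives $\sigma y=y$.

Now let $V$ be an open set containing $u_x(e)$. We have $[e,x]\leq[e,y]$, so $u[e,x]\leq u[e,y]$, and therefore $[u_y(e),y]\in O(V,x)$. This means that $\sigma u_y(e)\in V$ and $\sigma y\geq x$ for some $\sigma\in G$. Thus $u_y(e)\in V$, and the claim follows.

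Let $x(\alpha)=((\alpha,1),\dots,(\alpha,n))$. For $\sigma\in G$, one passes from $x(\alpha)$ to $\sigma x(\beta)$ by $n$ replacements of this kind. Using \eqref{conj}, we obtain the pointwise inequality
\begin{equation}\label{ineq}
u_{x(\alpha)}\leq\sigma u_{x(\beta)}\sigma^{-1}\qquad(\alpha<\beta,\ \sigma\in G).
\end{equation}

\textit{Step 4: equivariance.} By the choice of $\Lambda$, there are $\alpha<\beta$ such that $x(\alpha)$ and $x(\beta)$ give the same triple of $\mathcal{D}$. Let $u$ be one of the maps $k$, $H_t$, $H'_t$, and let $v=u_{x(\alpha)}=u_{x(\beta)}$. By \eqref{ineq}, $v\leq\sigma v\sigma^{-1}$ for all $\sigma\in G$. Applying this to $\sigma^{-1}$ and conjugating by $\sigma$ gives the reverse inequality. The spaces being $T_0$, we get $v=\sigma v\sigma^{-1}$. So the homotopy inverse and the two homotopies forming this triple are equivariant.
\end{proof}

\section{The main theorem}
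\label{mainthm}

\begin{prop}\label{necessary}
Let $r\in\{q,m,h\}$. Suppose that $f_!:\Alg_{\cP}(\Top_r)\to\Alg_{\cQ}(\Top_r)$ is a left Quillen equivalence. Then $f$ is Morita surjective, and the maps
\[\cP(\uc;c)\times_{\Sigma_{\uc}}Z^n\longrightarrow\cQ(f\uc;fc)\times_{\Sigma_{\uc}}Z^n\qquad(\uc\in C^n,\ c\in C)\]
are weak equivalences of $\Top_r$ for every cofibrant object $Z$ of $\Top_r$.
\end{prop}

\begin{proof}
Let $Y$ be the constant family with value $Z$. The algebra $FY$ is cofibrant, so $\theta_Y$ is a weak equivalence by (F2). If a sum of continuous maps is a (weak) homotopy equivalence, then so is each of them, because paths stay within a summand. This gives the second assertion.

Let $d$ be a color of $\cQ$ and let $B$ be the free $\cQ$-algebra on one point of color $d$. Thus $B(e)=\coprod_{k\geq0}\cQ(d,\dots,d;e)/\Sigma_k$, with $k$ inputs. Call $k$ the weight. It is constant on path components and additive under the operations of $\cQ$. Let $A\to f^*B$ be a cofibrant replacement. Since $B$ is fibrant, $f_!A\to B$ is a weak equivalence. By \eqref{coeq}, $f_!FUA\to f_!A$ is pointwise surjective. So the generator $\id_d\in B(d)$ is joined by a path to an element $\omega(b_1,\dots,b_n)$ with $\omega\in\cQ(fc_1,\dots,fc_n;d)$ and $b_i\in B(fc_i)$.

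This element has weight $1$. Hence one of the $b_i$ is a unary operation $u\in\cQ(d;fc_i)$, and the others are nullary operations. Substituting the latter into $\omega$ gives $v\in\cQ(fc_i;d)$ such that $vu$ is joined to $\id_d$ in $\cQ(d;d)$.
\end{proof}

\begin{thm}\label{main}
Let $f:\cP\to\cQ$ be a map of operads. Consider the Quillen adjunction
\[f_!\dashv f^*:\Alg_{\cP}(\Top_r)\leftrightarrows\Alg_{\cQ}(\Top_r).\]
\begin{enumerate}
\item For $r\in\{q,m\}$, it is a Quillen equivalence if and only if $f$ is Morita surjective and $\cP(\uc;c)/H\to\cQ(f\uc;fc)/H$ is a weak homotopy equivalence for all $\uc$, all $c$ and all Young subgroups $H$ contained in $\Sigma_{\uc}$.
\item For $r=h$, it is a Quillen equivalence if and only if $f$ is Morita surjective and $\kappa\cP(\uc;c)\to\kappa\cQ(f\uc;fc)$ is a $\Sigma_{\uc}$-equivariant homotopy equivalence for all $\uc$ and all $c$.
\end{enumerate}
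\end{thm}

\begin{proof}
(1) Let $Y$ be a family of discrete spaces. Decompose $\prod_iY(c_i)$ into $\Sigma_{\uc}$-orbits. The map \eqref{theta} becomes a sum of maps $\cP(\uc;c)/H\to\cQ(f\uc;fc)/H$, where $H$ is the stabilizer of a point. These stabilizers are Young subgroups. Every Young subgroup contained in $\Sigma_{\uc}$ occurs when $Y$ is constant with value $\mathbb{N}$. So the conditions are necessary by Proposition~\ref{necessary}.

Conversely, they imply that $\theta_Y$ is a pointwise weak homotopy equivalence for all discrete $Y$. Let $S_\bullet$ be a family of simplicial sets. By Proposition~\ref{split}, $TS_\bullet\to T'S_\bullet$ is a degreewise weak homotopy equivalence between split simplicial objects. By (F3), Proposition~\ref{fat}(2) and Proposition~\ref{commute}, $\theta_{|S_\bullet|}$ is a pointwise weak homotopy equivalence. Every sum of objects in the image of $|\Sing(-)|$ is of the form $|S_\bullet|$. So \eqref{star} holds in the setting (Q), and Theorem~\ref{invariance} applies.

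(2) The conditions are necessary by Proposition~\ref{necessary} and by the implication $(3)\Rightarrow(1)$ of Theorem~\ref{detect}, all spaces being cofibrant. Conversely, they imply that all maps \eqref{theta} are homotopy equivalences, by the implication $(1)\Rightarrow(2)$ of the same theorem. In arity $0$, both implications reduce to the fact that $E\to\kappa E$ is a homotopy equivalence (Proposition~\ref{kolmogorov}). So \eqref{star} holds in the setting (H), and Theorem~\ref{invariance} applies.
\end{proof}

\begin{cor}\label{categories}
Let $r\in\{q,m,h\}$. An enriched functor $f:\cP\to\cQ$ between enriched small categories induces a Quillen equivalence between the projective model structures on $[\cP,\Top_r]_0$ and $[\cQ,\Top_r]_0$ if and only if it is Morita surjective and all maps $\cP(\ell,\ell')\to\cQ(f\ell,f\ell')$ are weak equivalences of $\Top_r$.
\end{cor}

\begin{proof}
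The groups involved are trivial, and $E\to\kappa E$ is a homotopy equivalence.
\end{proof}

The case $r=q$ answers the question of \cite[Section~8]{Gau19} for $\Delta$-generated spaces. Taking moreover for $\cQ$ the terminal category recovers the main theorem of that paper.

\begin{cor}\label{universal}
Suppose either that $\cP$ and $\cQ$ are enriched small categories, or that all their spaces of operations are $T_0$. The following assertions are equivalent:
\begin{enumerate}
\item $f$ is a Morita surjective local equivariant homotopy equivalence.
\item The conclusions of Theorem~\ref{invariance} hold for every coefficient category and every homotopical class.
\item $f_!\dashv f^*$ is a Quillen equivalence for the algebras in $\Top_h$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Corollary~\ref{any-model}, and (3) is a particular case of (2). The implication $(3)\Rightarrow(1)$ follows from Theorem~\ref{main}(2) and Corollary~\ref{categories}.
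\end{proof}

\section{Concluding remarks}
\label{conclusion}

\subsection*{About the difference between the two criteria}
The closed long ray is a topological monoid for the maximum. It is a manifold with boundary, hence $\Delta$-generated, and it is weakly contractible without being contractible. For the corresponding one-object category, the colimit functor is a Quillen equivalence over $\Top_q$ and $\Top_m$, but not over $\Top_h$.

For operads, the two criteria differ even when the spaces of operations are equivariant CW-complexes. Let $A$ be a finite acyclic complex which is not contractible, with the trivial action of $\Sigma_2$. Let $E$ be the join $A*\mathbf{S}^\infty$, with the antipodal action on $\mathbf{S}^\infty$. Then $E$ is contractible. So is $E/\Sigma_2=A*\mathbb{RP}^\infty$, being a simply connected acyclic CW-complex. But the space of fixed points of $E$ is $A$, so $E$ is not equivariantly contractible. Let $\cP$ have two colors $a$ and $b$, with $\cP(a,a;b)=E$ and no other operations except the identities. Let $\cQ$ be obtained by replacing $E$ by a point. By Theorem~\ref{main}, $\cP\to\cQ$ induces a Quillen equivalence over $\Top_q$, but not over $\Top_h$.

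\subsection*{About the Kolmogorov quotient}
It cannot be omitted from Theorem~\ref{main}(2). Consider the operad of monoids, with $\cP(n)=\Sigma_n$ equipped with the indiscrete topology. Each $\kappa\cP(n)$ is a point. So the map from $\cP$ to the operad of commutative monoids induces a Quillen equivalence over $\Top_h$. It is not a local equivariant homotopy equivalence, because $\cP(2)$ has no fixed point.

\appendix

\section{Moore flows over \texorpdfstring{$\mathcal{G}$ and $\mathcal{M}$}{G and M}}

Let $\mathcal{R}$ be one of the two enriched categories $\mathcal{G}$ and $\mathcal{M}$ of \cite{Moore1}. Their objects are the real numbers $\ell>0$. The maps $\ell\to\ell'$ are the nondecreasing homeomorphisms, respectively the nondecreasing surjections, from $[0,\ell]$ to $[0,\ell']$. They form contractible spaces. Juxtaposition gives a strictly associative product $\otimes$, which is the sum on objects.

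An \textit{$\mathcal{R}$-flow}, or Moore flow, $X$ consists of a set of states $X^0$, of enriched presheaves $\ell\mapsto\mathbb{P}^\ell_{\alpha,\beta}X$ on $\mathcal{R}$ for $\alpha,\beta\in X^0$, and of associative compositions
\[\mathbb{P}^\ell_{\alpha,\beta}X\times\mathbb{P}^{\ell'}_{\beta,\gamma}X\longrightarrow\mathbb{P}^{\ell+\ell'}_{\alpha,\gamma}X\]
natural in $\ell$ and $\ell'$. Replacing $\mathcal{R}$ by the terminal category $\mathbf{1}$ gives the \textit{flows}. For $r\in\{q,m,h\}$, the categories $\mathcal{R}\Flow$ and $\Flow$ have an r-model structure \cite[Theorem~7.4]{QHM}, \cite[Theorem~3.19]{Reg}, \cite[Section~4]{Dir}. A map is a fibration if it induces fibrations of $\Top_r$ on all the spaces $\mathbb{P}^\ell_{\alpha,\beta}$. It is a weak equivalence if it is bijective on states and induces weak equivalences of $\Top_r$ on these spaces.

Taking constant presheaves defines a functor $\mathbb{M}:\Flow\to\mathcal{R}\Flow$ with a left adjoint $\mathbb{M}_!$. This adjunction and the case $r=q$ below are due to Gaucher \cite{Moore1}.

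\begin{thm}\label{flows}
For all $r\in\{q,m,h\}$, the adjunction $\mathbb{M}_!\dashv\mathbb{M}$ is a Quillen equivalence between the r-model structures of $\mathcal{R}\Flow$ and $\Flow$.
\end{thm}

\begin{proof}
The functor $\mathbb{M}$ preserves fibrations, and it preserves and reflects weak equivalences. By (F2), it suffices to show that the unit is a weak equivalence at every cofibrant $\mathcal{R}$-flow $X$. Let $S=X^0$.

Consider the nonsymmetric operad whose colors are the triples $(\alpha,\beta,\ell)$ with $\alpha,\beta\in S$ and $\ell>0$, and whose space of operations
\[\big((\alpha_0,\alpha_1,\ell_1),\dots,(\alpha_{n-1},\alpha_n,\ell_n)\big)\longrightarrow(\alpha_0,\alpha_n,\ell)\qquad(n\geq1)\]
is $\mathcal{R}(\ell,\ell_1+\dots+\ell_n)$. All other spaces of operations are empty. Substituting $\psi_1,\dots,\psi_n$ into $\phi$ gives $(\psi_1\otimes\dots\otimes\psi_n)\phi$. Let $\cP$ be its symmetrization. The $\cP$-algebras are the $\mathcal{R}$-flows with set of states $S$: the unary operations give the presheaves, and the binary operations $\id_{\ell_1+\ell_2}$ give the compositions.

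Let $\cQ$ be the operad obtained in the same way from $\mathbf{1}$, and let $f:\cP\to\cQ$ be the projection. Then $f^*$ is the restriction of $\mathbb{M}$. A map from a $\cP$-algebra $A$ to $\mathbb{M}V$ consists of a set map $s:S\to V^0$ and of a map of algebras $A\to f^*s^*V$, where $s^*V$ is the flow $V$ reindexed along $s$. It therefore amounts to a map of flows $f_!A\to V$. Hence $f_!$ is the restriction of $\mathbb{M}_!$, with the same unit.

Each summand of $\theta_Y$ is a projection of the form
\[\mathcal{R}(\ell,\ell_1+\dots+\ell_n)\times\prod_iY(\alpha_{i-1},\alpha_i,\ell_i)\longrightarrow\prod_iY(\alpha_{i-1},\alpha_i,\ell_i),\]
which is a homotopy equivalence. So \eqref{star} holds in the setting (H). By Theorem~\ref{res}, both $\epsilon:RX\to X$ and the unit at $RX$ are weak equivalences.

Factor $\epsilon$ in $\mathcal{R}\Flow$ as a trivial cofibration $RX\to X'$ followed by a trivial fibration $X'\to X$. The functor $\mathbb{M}\mathbb{M}_!$ takes trivial cofibrations to weak equivalences, so the unit at $X'$ is a weak equivalence. Being cofibrant, $X$ is a retract of $X'$. The unit at $X$ is therefore a weak equivalence.
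\end{proof}

\end{document}
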